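\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the scaling limit of wetting models\\ pinned to a shrinking strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deuschel and Orenshtein showed that a wetting model in 1+1 dimensions, pinned at nearly critical
strength to a strip of width $o(N^{-1/2})$, rescales to the reflected Brownian motion or bridge, and
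its contact set to the corresponding zero-set. We give a short proof from the martingale invariance
principle. The critical $\delta$-pinning model is described by a Markov chain that stays within a
bounded distance of a martingale reflected at its minimum. Collapsing a strip of width $a$ to a point
gives this model, up to an error $O(a\sqrt N)$ in total variation. No limit theorem for pinning
models, renewal processes or conditioned walks is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The standard wetting model}

Let $V$ be an even $C^2$ function with $1/K\le V''\le K$ for some $K>1$, such that $\rho=e^{-V}$ is a
probability density of variance one. Under $\pr$, let $(S_n)_{n\ge0}$ be the random walk from $0$
with step density $\rho$. Convexity and the bounds on $V''$ give
\begin{equation}\label{eq:rho}
e^{-Ky(x+y)}\le\frac{\rho(x+y)}{\rho(x)}\le\frac{\rho(y)}{\rho(0)}\le e^{-y^2/(2K)},
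\qquad x,y\ge0.
\end{equation}

In the \emph{standard}, or \emph{$\delta$-pinning}, wetting model the walk is kept non-negative and
each visit to $0$ carries a weight $e^\beta$. The critical value of $\beta$ is given by
\[
e^{-\beta_c}=\sum_{n\ge1}f_n,\qquad f_n:=\E[\rho(S_{n-1});\,S_1>0,\dots,S_{n-1}>0].
\]
We only need the critical model. Put $\eps:=e^{\beta_c}$ and, with $s_0=0$,
\begin{equation}\label{eq:W}
W_{0,N}(\dif s):=\prod_{i=1}^N\rho(s_i-s_{i-1})\,\mu_0(\dif s_i),
\qquad \mu_0(\dif x):=\eps\,\delta_0(\dif x)+\one_{\{x>0\}}\dif x.
\end{equation}
The \emph{free} law $\pr^f_{0,N}$ is $W_{0,N}$ divided by its total mass. The \emph{constrained} law
$\pr^c_{0,N}$ is the free law conditioned on $s_N=0$.

Under diffusive scaling these laws converge to the reflected Brownian motion and bridge. This is due
to Deuschel, Giacomin and Zambotti \cite{DGZ05} and to Caravenna, Giacomin and Zambotti \cite{CGZ06},
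following work of Isozaki and Yoshida \cite{IY01} on a lattice walk. The proofs in
\cite{DGZ05,CGZ06} find the limit of the contact set by renewal theory and then fill in the
excursions. We do not assume this result; it is reproved in Section~\ref{sec:standard}.

\subsection{The strip wetting model}

For $0<a<a_0$ let $\varphi_a:[0,a]\to\mathbb R$ be a measurable \emph{pinning function} with
$e^{\varphi_a}$ integrable. Define $W_{a,N}$ as in \eqref{eq:W}, with $\mu_0$ replaced by
\[
\mu_a(\dif x):=e^{\varphi_a(x)}\one_{\{0\le x\le a\}}\dif x+\one_{\{x>a\}}\dif x.
\]
Normalizing $W_{a,N}$ gives the free law $\pr^f_{a,N}$, and conditioning further on $s_N\le a$ gives
the constrained law $\pr^c_{a,N}$. The hypothesis of Deuschel and Orenshtein \cite{DO20} concerns only
the total weight of the strip.

\begin{defn}
The family $(\varphi_a)$ satisfies \emph{Condition (A)} if, for some $C_0>0$ and all $0<a<a_0$,
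\[
e^{-C_0a}\le\mu_a([0,a])/\eps\le e^{C_0a}.
\]
\end{defn}

Below, $C$ denotes a finite constant that depends only on $V$ and $C_0$ and may change from line to
line.

\subsection{Main results}

Given a path $(s_i)_{0\le i\le N}$ of the model of width $a\ge0$, let $X^{(N)}\in C[0,1]$ be the
linear interpolation of $i/N\mapsto s_i/\sqrt N$, and let
\[
\mathcal A_N:=\{i/N:\ 0\le i\le N,\ s_i\le a\},\qquad \Xi_N:=(X^{(N)},\mathcal A_N).
\]
Non-empty closed subsets of $[0,1]$ carry the Hausdorff metric, which induces the Matheron topology
on them. For $w\in C[0,1]$ with $w_0=0$ put $\Xi(w):=(|w|,\{t:w_t=0\})$. Let $B^f=B$ be a standard
Brownian motion and $B^c$ a standard Brownian bridge on $[0,1]$.

\begin{thm}\label{thm:main}
Assume Condition (A), let $a_N=o(N^{-1/2})$ and let $\alpha\in\{f,c\}$. Under $\pr^\alpha_{a_N,N}$,
\[
(X^{(N)},\mathcal A_N)\ \Rightarrow\ \big(|B^\alpha|,\ \{t\in[0,1]:B^\alpha_t=0\}\big).
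\]
\end{thm}

The two marginal statements are the main results of \cite{DO20}, Theorems 1.4 and 1.5 there. The
passage from the strip model to the standard one is quantitative.

\begin{thm}\label{thm:tv}
Assume Condition (A). For $\alpha\in\{f,c\}$, $0<a<a_0$ and $N\ge1$, the law of
$((s_i-a)^+)_{i\le N}$ under $\pr^\alpha_{a,N}$ is within total variation distance $Ca\sqrt N$ of
$\pr^\alpha_{0,N}$.
\end{thm}

The only earlier proof of these limits that we know of is the one in \cite{DO20}, and the idea that
each contact costs a factor $e^{O(a)}$ relative to the standard model comes from there. That proof
compares excursion kernels uniformly in their length by means of ballot theorems. It obtains the
contact set from Sohier's near-critical limit theorem \cite{Soh09} and the renewal asymptotics of
\cite{CGZ06}. It then rebuilds the path, using the invariance principles of Caravenna and Chaumont
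\cite{CC08,CC13} and a separate tightness theorem.

Two observations replace all of this. First, the renewal density of the ladder heights turns the
critical standard model into a Markov chain $Y$, and for an explicit function $g(x)=x+O(1)$,
\[
g(Y_n)=\text{martingale}+\eps\cdot(\text{number of contacts up to time }n).
\]
This is Skorokhod's reflection equation, and it gives the path and the contact set together. Second,
the map $s\mapsto(s-a)^+$ changes only the steps adjacent to a contact. Whole paths can therefore be
compared, and the cost of these steps has to be bounded only in the mean.

\begin{rem}
The chain $Y$ is the critical infinite-volume measure of \cite[Theorem 4.1]{CGZ06}, written here as a
Doob transform. For a continuum wetting model, a Markovian description was used to reach reflected
Brownian motion in \cite{DEO19}. Diffusion limits of chains with asymptotically zero drift go back to
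Lamperti \cite{Lam62}. The other classical devices are credited where they appear.
\end{rem}

\subsection{Application to constant pinning at criticality}

For $x,y\in[0,a]$ let
\[
f^a_n(x,y):=\int_{(a,\infty)^{n-1}}\prod_{i=1}^n\rho(s_i-s_{i-1})\,\dif s_1\cdots\dif s_{n-1},
\qquad s_0=x,\ s_n=y.
\]
As in \cite{DO20}, define $e^{-\beta_c(a)}$ to be the spectral radius of the kernel
$b^a:=\sum_{n\ge1}f^a_n$ on $L^2[0,a]$. Sohier \cite{Soh15} showed that $\beta_c(a)$ is the critical
point of the model with constant pinning function. The following bounds are
\cite[Theorem 1.6]{DO20}, with the lower bound improved from $Da^2$ to $Da$.

\begin{thm}\label{thm:constant}
There are $C,D>0$ such that $Da\le\log a+\beta_c(a)-\beta_c\le Ca$ for $0<a\le1$.
\end{thm}

\begin{cor}
The family $\varphi_a\equiv\beta_c(a)$ satisfies Condition (A), so Theorems \ref{thm:main} and
\ref{thm:tv} apply to it.
\end{cor}

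\section{Critical standard wetting as a Markov chain}\label{sec:chain}

\subsection{The ladder renewal density}

Let $\tau:=\min\{n\ge1:S_n\le0\}$, which is a.s.\ finite, and set
\[
U(\dif y):=\sum_{n\ge0}\pr(\tau>n,\,S_n\in\dif y),\qquad
u(x):=\int\rho(x-y)\,U(\dif y),\quad x\in\mathbb R.
\]
Reversing the order of the first $n$ steps preserves $S_n$ and turns $\{\tau>n\}$ into
$\{S_n>S_j\text{ for all }j<n\}$. Hence $U$ is the renewal measure of the successive record values of
$S$ (the duality lemma, \cite[XII.2]{Fel71}). By symmetry and the absence of atoms, the gaps between
records have the law of $-S_\tau$. Like every renewal measure, $U$ satisfies
$U[x,x+1]\le U[0,1]<\infty$, so $u$ is bounded and continuous.

We have $u(x)\dif x=\sum_{n\ge0}\pr(\tau>n,\,S_{n+1}\in\dif x)$. Thus $u$ is the density of $S_\tau$
on $(-\infty,0]$ and the density of $U$ on $(0,\infty)$. Also $U(\{0\})=1$ and
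$u(0)=\sum_nf_n=1/\eps$. Therefore
\begin{equation}\label{eq:U}
U(\dif y)=u(y)\,\mu_0(\dif y).
\end{equation}
Since $\int_{-\infty}^0u=1$, we also recover the well-known harmonicity of the renewal function
(see \cite{BD94}):
\begin{equation}\label{eq:harmonic}
U[0,x]=\int_{-\infty}^xu(z)\,\dif z=\int_0^\infty\rho(x-y)\,U[0,y]\,\dif y,\qquad x\ge0.
\end{equation}

The next lemma rests on a lower bound for the hazard rate of the gaps. See \cite{BL01} for renewal
rates derived from hazard rates in the discrete setting.

\begin{lem}\label{lem:u}
There are $\lambda,u_\infty,\theta>0$ such that $u(x)\ge\lambda$ and
$|u(x)-u_\infty|\le Ce^{-\theta x}$ for all $x\ge0$.
\end{lem}

\begin{proof}
In this proof all functions live on $[0,\infty)$, and convolutions are integrals over $[0,x]$. The
gaps have density $h(x):=u(-x)=\int\rho(x+z)U(\dif z)$ and tail $\bar h(x):=\int_x^\infty h$. We have
$u=h*U$, since both sides are continuous densities of $U$ on $(0,\infty)$. We have $\bar h*U=1$, since
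exactly one gap covers a given point.

By \eqref{eq:rho}, $h(x+y)\le h(x)\rho(y)/\rho(0)$. Taking $x=0$ gives $h\le C\rho$, and integrating
over $y\ge0$ gives $\lambda\bar h\le h$ with $\lambda:=2\rho(0)$. So $r:=h-\lambda\bar h$ satisfies
$0\le r\le C\rho$ and $\int r<1$, and
\[
u=\lambda+r*U=\lambda+r+r*u.
\]
In particular $u\ge\lambda$. With $u_\infty:=\lambda/(1-\int r)$ and $w:=u-u_\infty$, the equation
becomes
\[
w(x)=r(x)-u_\infty\int_x^\infty r+(r*w)(x).
\]
Choose $\theta>0$ with $\gamma:=\int e^{\theta x}r(x)\dif x<1$. For every $t$, the finite number
$m_t:=\sup_{x\le t}e^{\theta x}|w(x)|$ satisfies $m_t\le C+\gamma m_t$. Hence
$m_t\le C/(1-\gamma)$.
\end{proof}

\subsection{The chain and its martingale}

By \eqref{eq:U} and the definition of $u$,
\[
p(x,\dif y):=\frac{u(y)}{u(x)}\,\rho(y-x)\,\mu_0(\dif y)
\]
is a Markov kernel on $[0,\infty)$. Let $\bP_x$ be the law of the corresponding chain $(Y_n)$ started
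at $x$, and let $\bP:=\bP_0$. The ratios telescope, so
\begin{equation}\label{eq:doob}
\bP\big((Y_1,\dots,Y_N)\in\dif y\big)=\eps\,u(y_N)\,W_{0,N}(\dif y).
\end{equation}
From now on $Y$ also denotes the path of the standard model. Then
\begin{equation}\label{eq:models}
\frac{\dif\pr^f_{0,N}}{\dif\bP}=\frac{u(Y_N)^{-1}}{\bE[u(Y_N)^{-1}]}\le C,
\qquad\qquad \pr^c_{0,N}=\bP(\,\cdot\mid Y_N=0).
\end{equation}
As $\rho$ is even, $\pr^c_{0,N}$ is invariant under the time reversal $i\mapsto N-i$. Let
$L_n:=\#\{0\le i\le n:Y_i=0\}$.

\begin{lem}\label{lem:martingale}
Under $\bP$ there is a martingale $M$ with $M_0=0$ such that, with $I_n:=\max_{i\le n}(-M_i)$,
\begin{equation}\label{eq:reflection}
|\eps L_n-I_n|\le\eps\qquad\text{and}\qquad|Y_n-(M_n+I_n)|\le C\qquad\text{for all }n.
\end{equation}
Its increments have uniformly bounded fourth moments. The conditional variance of $M_{n+1}-M_n$ given
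$Y_0,\dots,Y_n$ is $v(Y_n)$, where $v$ is bounded and $v(x)\to1$ as $x\to\infty$.
\end{lem}

\begin{proof}
Put
\[
g(x):=\frac{U[0,x]}{u(x)},\qquad M_n:=g(Y_n)-\eps L_n.
\]
Since $g(0)=\eps$, we have $M_0=0$ and $M_{n+1}-M_n=g(Y_{n+1})\one_{\{Y_{n+1}>0\}}-g(Y_n)$. Dividing
\eqref{eq:harmonic} by $u(x)$ gives $\int_{y>0}p(x,\dif y)g(y)=g(x)$, so $M$ is a martingale. With
$w=u-u_\infty$,
\[
g(x)-x=\frac{1+\int_0^xw-xw(x)}{u(x)}.
\]
By Lemma \ref{lem:u}, this function is bounded and has a limit at infinity.

For $i\le n$ we have $-M_i\le\eps L_n$, because $g\ge0$. At the last zero $i\le n$ of $Y$ we have
$-M_i=\eps L_n-\eps$. This proves the first bound in \eqref{eq:reflection}. The second follows from
$M_n+\eps L_n=g(Y_n)=Y_n+O(1)$.

The moments are bounded because $|M_{n+1}-M_n|\le|Y_{n+1}-Y_n|+C$ and
$p(x,\dif y)\le C\rho(y-x)\mu_0(\dif y)$. Finally,
\[
v(x)=g(x)^2\,\frac{\rho(x)}{u(x)}
+\int_{-x}^\infty\big(g(x+z)-g(x)\big)^2\,\frac{u(x+z)}{u(x)}\,\rho(z)\,\dif z
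\]
tends to $\int z^2\rho(z)\dif z=1$ by dominated convergence.
\end{proof}

Return probabilities are controlled by stochastic monotonicity, in the sense of \cite{Dal68}.

\begin{lem}\label{lem:q}
The function $q_n(x):=\bP_x(Y_n=0)$ is non-increasing in $x$, and $q_n(x)\le C/\sqrt{n+1}$.
\end{lem}

\begin{proof}
For $x<x'$, the density of $p(x',\cdot)$ with respect to $p(x,\cdot)$ is proportional to
$e^{V(y-x)-V(y-x')}$, which is non-decreasing in $y$ by convexity. So $p(x',\cdot)$ stochastically
dominates $p(x,\cdot)$, and $p$ preserves the class of bounded non-increasing functions. This class
contains $q_0=\one_{\{0\}}$, hence every $q_n$. It follows that $q_{n+1}(0)=\bE[q_n(Y_1)]\le q_n(0)$.
By \eqref{eq:reflection} and Doob's $L^2$ inequality,
\[
(n+1)\,q_n(0)\le\sum_{i=0}^nq_i(0)=\bE L_n\le1+\bE I_n/\eps\le C\sqrt{n+1}.\qedhere
\]
\end{proof}

\section{Critical standard wetting, scaling limit of the path and contact set}\label{sec:standard}

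In this section we prove the case $a=0$ of Theorem \ref{thm:main}.

\begin{prop}\label{prop:standard}
For $\alpha\in\{f,c\}$, we have $\Xi_N\Rightarrow\Xi(B^\alpha)$ under $\pr^\alpha_{0,N}$.
\end{prop}

We use three textbook facts.
\begin{itemize}
\item[(F1)] \emph{Martingale invariance principle} \cite[Section 18]{Bil99}. Let $M$ be a martingale
with $M_0=0$ whose increments have uniformly bounded fourth moments. If the average of the conditional
variances of the first $n$ increments tends to $1$ in probability, then the linear interpolation
$M^{(N)}$ of $i/N\mapsto M_i/\sqrt N$ converges in law to $B$ in $C[0,1]$.
\item[(F2)] \emph{L\'evy's theorem} \cite[VI.2]{RY99}. Let $J_t:=\max_{s\le t}(-B_s)$. Then $B+J$ has
the law of $|B|$, and its zero-set is a.s.\ the support of $\dif J$.
\item[(F3)] For $t<1$, the law of $B^c$ on $[0,t]$ has density $(1-t)^{-1/2}e^{-B_t^2/(2(1-t))}$ with
respect to that of $B$.
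\end{itemize}
For $0<t\le1$, let $\Xi^t_N$ and $\Xi^t(w)$ be obtained from $\Xi_N$ and $\Xi(w)$ by stopping the path
at time $t$ and intersecting the set with $[0,t]$.

\subsection{The free case}

\begin{lem}\label{lem:chainlimit}
For each $0<t\le1$, we have $\Xi^t_N\Rightarrow\Xi^t(B)$ under $\bP$.
\end{lem}

\begin{proof}
The function $q_1=\rho/u$ is positive and continuous. So for each $\eta>0$ there is $C_\eta$ with
$|v-1|\le\eta+C_\eta q_1$, and then $\bE|v(Y_n)-1|\le\eta+C_\eta q_{n+1}(0)$. By Lemma \ref{lem:q},
$v(Y_n)\to1$ in $L^1$, and (F1) applies.

By Skorokhod's representation, with one copy of the chain for each $N$, we may assume that
$M^{(N)}\to B$ uniformly a.s. Then \eqref{eq:reflection} gives, uniformly on $[0,1]$,
\[
X^{(N)}\to B+J\qquad\text{and}\qquad\eps L_{\lfloor N\,\cdot\,\rfloor}/\sqrt N\to J.
\]
Let $Z$ be the zero-set of $B+J$ in $[0,t]$; a.s.\ $t\notin Z$. By the first limit, every
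neighbourhood of $Z$ eventually contains $\mathcal A_N\cap[0,t]$. By (F2), $J$ is non-constant on
every relatively open interval of $[0,t]$ that meets $Z$. By the second limit, such an interval
eventually meets $\mathcal A_N$. As $Z$ is compact, $\mathcal A_N\cap[0,t]\to Z$ in the Hausdorff
metric. The law of the limit is identified by (F2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:standard} for $\alpha=f$]
By Lemma \ref{lem:chainlimit}, $Y_N\to\infty$ in $\bP$-probability. By Lemma \ref{lem:u}, the density
in \eqref{eq:models} then tends to $1$ in $L^1(\bP)$. Now apply Lemma \ref{lem:chainlimit} with $t=1$.
\end{proof}

\subsection{The constrained case}

Monotonicity turns the weak limit into a local one.

\begin{lem}\label{lem:local}
There is $\kappa>0$ such that $\psi_n(z):=\sqrt n\,q_n(z\sqrt n)\to\kappa e^{-z^2/2}$, locally
uniformly in $z\in(0,\infty)$.
\end{lem}

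\begin{proof}
The kernel
$G_n(x_0,x_n):=\int\prod_{i=1}^n\rho(x_i-x_{i-1})\prod_{i=1}^{n-1}\mu_0(\dif x_i)$ is symmetric. For
$x>0$, the definition of $p$ gives $q_n(x)=G_n(x,0)/u(x)$ and
$\bP(Y_n\in\dif x)=\eps u(x)G_n(0,x)\dif x$. So $Y_n/\sqrt n$ has density
$\eps u(z\sqrt n)^2\psi_n(z)$ on $(0,\infty)$. Since $Y_n/\sqrt n\Rightarrow|B_1|$ and
$u(x)\to u_\infty$,
\[
\int_x^y\psi_n(z)\,\dif z\to\kappa\int_x^ye^{-z^2/2}\,\dif z\quad\text{for }0<x<y,
\qquad\kappa:=\frac{\sqrt{2/\pi}}{\eps u_\infty^2}.
\]
As $\psi_n$ is non-increasing, $\psi_n(z)$ lies between its averages over $[z,z+\delta]$ and
$[z-\delta,z]$. Letting $n\to\infty$ and then $\delta\to0$ gives pointwise convergence. It is locally
uniform because the functions are monotone and the limit is continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:standard} for $\alpha=c$]
Fix $0<t<1$ and a bounded continuous function $\Phi$, and let $m:=\lceil tN\rceil$. By the Markov
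property,
\[
\sqrt N\,\bE[\Phi(\Xi^t_N);\,Y_N=0]=\bE\big[\Phi(\Xi^t_N)\,\sqrt N\,q_{N-m}(Y_m)\big].
\]
The integrand on the right is bounded uniformly in $N$, by Lemma \ref{lem:q}. By Lemma
\ref{lem:chainlimit}, $(\Xi_N^t,Y_m/\sqrt N)\Rightarrow(\Xi^t(B),|B_t|)$, and $B_t\ne0$ a.s. So by
Lemma \ref{lem:local} and (F3), the right side tends to
\[
\kappa\,\E\big[\Phi(\Xi^t(B))\,(1-t)^{-1/2}e^{-B_t^2/(2(1-t))}\big]=\kappa\,\E[\Phi(\Xi^t(B^c))].
\]
The choice $\Phi=1$ gives
\begin{equation}\label{eq:return}
\sqrt N\,q_N(0)\to\kappa.
\end{equation}
Dividing, we obtain $\Xi^t_N\Rightarrow\Xi^t(B^c)$ under $\pr^c_{0,N}$, for every $t<1$.

It remains to let $t\uparrow1$. Add the point $1$ to the set component of $\Xi^t_N$, which is a
continuous operation. The resulting set is within $1-t$ of $\mathcal A_N$, and the stopped path is
within $\max_{[t,1]}X^{(N)}$ of $X^{(N)}$. The same bounds hold for $|B^c|$ and its zero-set. By time
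reversal, $\max_{[t,1]}X^{(N)}$ has the law of $\max_{[0,1-t]}X^{(N)}$. We have just shown that the
latter converges in law to $\max_{[0,1-t]}|B^c|$, which tends to $0$ as $t\uparrow1$. Hence
$\Xi_N\Rightarrow\Xi(B^c)$, by \cite[Theorem 3.2]{Bil99}.
\end{proof}

\section{Collapsing the strip -- proof of Theorems \ref{thm:main} and \ref{thm:tv}}
\label{sec:collapse}

The steps adjacent to a contact are measured by
\[
T_n:=\sum_{i=1}^n(1+Y_{i-1}+Y_i)\,\one_{\{Y_{i-1}Y_i=0\}}.
\]

\begin{lem}\label{lem:moments}
There is $\delta>0$ such that, for $\alpha\in\{f,c\}$, $N\ge1$ and $0\le\eta\le\delta/\sqrt N$,
\[
\E^\alpha_{0,N}[T_N]\le C\sqrt N\qquad\text{and}\qquad
\E^\alpha_{0,N}[e^{\eta L_N}-1]\le C\eta\sqrt N.
\]
\end{lem}

\begin{proof}
We first work under $\bP$. We have $\bE[1+Y_i;\,Y_{i-1}=0]=q_{i-1}(0)\,\bE[1+Y_1]$. Reversing time on
$\{0,\dots,i\}$ gives $\bE[1+Y_{i-1};\,Y_i=0]=\bE[(1+Y_1)\,q_{i-1}(Y_1)]$. Both are at most
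$C/\sqrt i$ by Lemma \ref{lem:q}, so $\bE T_N\le C\sqrt N$.

The second bound is Khas'minskii's argument \cite{Kha59}. With $z:=e^\eta-1$, expand
$e^{\eta L_N}=\prod_{i=0}^N(1+z\one_{\{Y_i=0\}})$. Setting $i_0:=0$, the Markov property gives
\[
\bE[e^{\eta L_N}-1]=\sum_{j\ge1}z^j\sum_{0\le i_1<\dots<i_j\le N}\ \prod_{l=1}^jq_{i_l-i_{l-1}}(0)
\le\sum_{j\ge1}(z\,\bE L_N)^j.
\]
As $\bE L_N\le C\sqrt N$, this is at most $C\eta\sqrt N$ when $\eta\sqrt N$ is small enough.

The free case now follows from \eqref{eq:models}. In the constrained case we cut the path in half, as
in \cite{DGZ05,CGZ06}. Let $m:=\lceil N/2\rceil$. The law of $(Y_0,\dots,Y_m)$ has density
$q_{N-m}(Y_m)/q_N(0)$ with respect to $\bP$, and this is at most $C$ by Lemma \ref{lem:q} and
\eqref{eq:return}. Let primes refer to the reversed path, which has the same law. Then
\[
T_N\le T_m+T'_m,\qquad e^{\eta L_N}-1\le(e^{2\eta L_m}-1)+(e^{2\eta L'_m}-1),
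\]
and the bounds under $\bP$ apply to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
We may assume $a\sqrt N\le\min(1,\delta/C_0)$, since otherwise the claim holds by enlarging $C$. In
particular $a\le1$. For a non-negative path $s$ put $y_i:=(s_i-a)^+$. Then $s_i=y_i+\min(s_i,a)$, and
both summands are non-decreasing functions of $s_i$. Hence
\[
|s_i-s_{i-1}|=|y_i-y_{i-1}|+d_i,\qquad\text{where }0\le d_i\le a\,\one_{\{y_{i-1}y_i=0\}}.
\]
Applying \eqref{eq:rho} to each step, we get
\begin{equation}\label{eq:steps}
e^{-KaT_N(y)}\le\prod_{i=1}^N\frac{\rho(s_i-s_{i-1})}{\rho(y_i-y_{i-1})}\le1.
\end{equation}
The map $x\mapsto(x-a)^+$ sends $\mu_a$ to $\mu_a([0,a])\,\delta_0+\one_{\{x>0\}}\dif x$. By Condition
(A), this is $\mu_0$ with its atom multiplied by a factor in $[e^{-C_0a},e^{C_0a}]$. The number of
zeros among $y_1,\dots,y_N$ is $L_N-1\le T_N$. Therefore the image of $W_{a,N}$ under $s\mapsto y$ has
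a density $R$ with respect to $W_{0,N}$, and
\[
e^{-(K+C_0)aT_N}\le R\le e^{C_0aL_N}.
\]
Write $E$ for $\E^\alpha_{0,N}$. By Lemma \ref{lem:moments},
\[
E|R-1|\le(K+C_0)\,a\,E[T_N]+E[e^{C_0aL_N}-1]\le Ca\sqrt N.
\]
Since $s_N\le a$ exactly when $y_N=0$, the image of $\pr^\alpha_{a,N}$ has density $R/E[R]$ with
respect to $\pr^\alpha_{0,N}$ for both values of $\alpha$. Finally,
\[
E\Big|\frac{R}{E[R]}-1\Big|\le E\Big|\frac{R}{E[R]}-R\Big|+E|R-1|
=|1-E[R]|+E|R-1|\le2E|R-1|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $s\mapsto(s-a_N)^+$ turns the contact set into the zero-set, and it moves $X^{(N)}$ by at most
$a_N/\sqrt N$. By Theorem \ref{thm:tv}, the law of the image is at total variation distance $o(1)$
from $\pr^\alpha_{0,N}$. Proposition \ref{prop:standard} completes the proof.
\end{proof}

\section{Constant pinning -- proof of Theorem \ref{thm:constant}}

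The kernel $b^a$ is symmetric and non-negative. Its spectral radius therefore lies between the infimum
and the supremum of the row integrals $\int_0^ab^a(x,y)\dif y$: use the constant test function for the
lower bound and Schur's test for the upper bound. Note that \eqref{eq:steps} holds for every starting
point $s_0\in[0,a]$ and does not involve Condition (A).

Let $\sigma$ be the first return time of $Y$ to $0$. By \eqref{eq:doob}, $\bP(\sigma=n)=\eps f_n$, so
$\sigma<\infty$ a.s. By time reversal, $\bE T_\sigma\le2\,\bE[1+Y_1]<\infty$. The lower bound in
\eqref{eq:steps}, together with \eqref{eq:doob} and Jensen's inequality, gives
\[
\eps\,b^a(x,y)\ge\bE[e^{-KaT_\sigma}]\ge e^{-Ca},\qquad x,y\in[0,a].
\]
Hence $e^{\beta_c-\beta_c(a)}\ge ae^{-Ca}$.

The upper bound in \eqref{eq:steps} gives $f^a_n(x,y)\le f_n$ for all $n$, and we improve this for
$n=2$. For $z,d\ge0$ we have $\rho(z+d)\le\rho(z)e^{-dz/K}$, because $V'(z)\ge z/K$. So, for some
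$D'>0$,
\[
f_2-f^a_2(x,y)\ge\int_0^\infty\rho(z)\big(\rho(z)-\rho(z+a-y)\big)\dif z
\ge\big(1-e^{-(a-y)/K}\big)\int_1^\infty\rho^2\ge D'(a-y).
\]
Every row integral of $\eps b^a$ is thus at most $a(1-Da)$, where $D:=\eps D'/2$. Hence
$e^{\beta_c-\beta_c(a)}\le ae^{-Da}$. Taking logarithms in the two bounds proves the theorem. \qed

\end{document}
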